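# Spin Order and the Two-Fluid Electron Propagator in the Double Exchange Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double-exchange model with classical core spins and infinite Hund's coupling is analyzed on the cubic lattice at low temperature, at every filling and with rigorous error bounds. In zero field the core spins are aligned over distances of at least $\exp(cT^{-1/5})$. The electron Green's function is the sum of a coherent term and an explicit incoherent term, with an error of order $T^2(1+|t|)$ up to logarithms. The coherent weight is $(1+M)/2$, where $M$ is the local magnetization, and not $M$ as in Schwinger-boson mean-field theory. The coherent term is damped at a rate proportional to $T^2$, whose coefficient is found exactly. No decoupling of spin and charge is made, and no magnetic order is assumed.

---

The metallic ferromagnetism of La$_{1-x}$Ca$_x$MnO$_3$ and related manganites [1] is usually attributed to double exchange [2,3]. Hund's rule locks a conduction electron to the core spin of its site, so electrons move most freely when the core spins are parallel. Sarker [4] argued that this constraint also splits the electron into two fluids. In his mean-field theory the spectral function has a sharp pole whose weight is the reduced magnetization, and an incoherent remainder with a logarithmic singularity. A later slave-fermion theory also gives a pole on a broad background [5]. The problem has further been studied by spin-wave perturbation theory [6], numerically on chains [7], and in infinite dimensions, where the lower Hund band has total weights $(1\pm M)/2$ for the two spin directions [8].

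In three dimensions these treatments either decouple spin from charge or expand about an ordered state that is assumed. The rigorous methods for continuous symmetry breaking [9–12], and for order on finite length scales [13], concern insulating magnets. In a metal the spin interaction comes from gapless electrons, involves many spins at once, and has a range of order $1/T$. We know of no earlier theorem on the low-temperature spin correlations or electron spectrum of the isotropic model. This paper proves one for each.

The Hamiltonian is
$$
\mathcal H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})-J_H\sum_x n_x\cdot s_x ,
$$
on a periodic cubic lattice $\Lambda$, with classical unit vectors $n_x$ and $J_H\to\infty$. Let $z_x\in\mathbb C^2$ be a unit spinor pointing along $n_x$. Then $c_{x\sigma}=z_{x\sigma}d_x$, and the spinless fermions $d_x$ have hopping matrix $h_{xy}=-\langle z_x,z_y\rangle$ on bonds. With $\beta=1/T$, the spins have the law
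$$
\mathbb P(dn)=\mathcal Z^{-1}e^{-\beta F(n)}\prod_x dn_x,\qquad F={\rm Tr}f(h),\qquad f(E)=-T\ln(1+e^{-\beta(E-\mu)}).
$$
The spin-summed Green's function and the spectral function are
$$
G(k,t)=\sum_xe^{-ik\cdot x}\,\mathbb E\big[\langle z_0,z_x\rangle(e^{-ith})_{x0}\big]=\int d\omega\,A(k,\omega)e^{-i\omega t}.
$$

We fix any $\mu\in(-6,6)$, which covers all dopings $0<x<1$. Constants $c,C>0$ depend only on $\mu$, and $T$ is small. The volume is large depending on $T$, and all bounds are uniform in it, so they hold in every thermodynamic limit. The symbol $\tilde O$ denotes a bound up to a factor $C\ln^C\beta$. We write $\nu=f'$ for the Fermi function, $\int_q=\int d^3q/(2\pi)^3$, and
$$
\epsilon_q=-2\sum_i\cos q_i,\qquad D_q=6+\epsilon_q,\qquad K=\int_q\nu(\epsilon_q)\cos q_1,\qquad W=\int_q\frac1{D_q}.
$$
As $T\to0$, $K$ tends to a positive limit $K_0$.

The argument rests on the fact that every spin configuration is a nearly uniform one, rotated site by site along a texture. The texture multiplies the hopping amplitudes by overlaps of spinors, and this always costs free energy. The cost can be made to exceed the entropy of the texture, which gives the following results.

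**Theorem 1.** *Let $\ln\beta\le p\le T^{-1/5}$. In zero field,*
$$
\mathbb P\big(|n_x-n_0|>3\sqrt{pT}\big)\le e^{-cp}\qquad\text{for all }|x|\le e^{cp}.
$$
*If a term $-b\sum_xn_x\cdot e$ with $|e|=1$ and $b\ge e^{-cp}$ is added to $F$, the magnetization per core spin is at least $1-pT$.*

**Theorem 2.** *Let $\bar\epsilon_k=(1-T/6K)\epsilon_k$ and $Z=1-WT/K$. In zero field, uniformly in $k$, $t$ and $x$,*
$$
G(k,t)=Z e^{-i\bar\epsilon_kt}+\frac TK\int_q\frac{e^{-i\bar\epsilon_{k+q}t}}{D_q}+\tilde O\big(T^2(1+|t|)\big),\tag{1}
$$
$$
\mathbb E\,n_0\cdot n_x=1-\frac{4T}K\int_q\frac{1-\cos q\cdot x}{D_q}+\tilde O\big(T^2(1+|x|)\big).\tag{2}
$$
*If $k$ is fixed with $\epsilon_k\ne\pm2,\pm6$, and $t=T^{-\alpha}$ with $1<\alpha<2$, then as $T\to0$,*
$$
1-{\rm Re}\big[e^{i\bar\epsilon_kt}G(k,t)\big]=(1+o(1))\,\Gamma_kT^2t,\tag{3}
$$
$$
\Gamma_k=\frac{\pi}{K_0^2}\int_{k'}\int_q\delta(\epsilon_{k'}-\epsilon_k)\frac{(\epsilon_q-\epsilon_k)^2}{D_{q-k}D_{q-k'}}\in(0,\infty).
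$$

For $1\ll|x|\ll T^{-1/2}$, Eq. (2) gives a plateau $M^2$ with $M=1-2WT/K+o(T)$. Thus $Z=(1+M)/2+o(T)$. The explicit terms in (1)–(3) are the ones that spin-wave perturbation theory suggests. The theorems establish them for the true thermal state, for times up to almost the electron lifetime.

*Spin Order:* Put $\delta=\sqrt{pT}$ and $\varepsilon=e^{-2p}$. Note that $p^{3/2}\delta\le T^{1/10}$ is small. For a field $u$ write $\mathcal E(u)=\sum_{\langle xy\rangle}|u_x-u_y|^2$, and let $\Delta$ be the lattice Laplacian.

A *bond matrix* has nonzero entries only between neighbors, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. A Hermitian bond matrix $H$ is *regular* if $H_{xy}=-1+O(\delta^2)$ on all bonds. Let $h_0$ be the bond matrix with entries $-1$.

**Lemma 1.** *Let $H$ be regular, $\gamma=\nu(H)$ and $Q=|H-\mu|+T$. For every bond $(x,y)$ and every bond matrix $B$,*
$$
|\gamma_{xy}-K|\le Cp\delta^2,\qquad \|Q^{-1/2}B\|_2^2\le Cp\|B\|_2^2 .
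$$
*If $B$ is Hermitian, then $|\partial_s^2{\rm Tr}f(H+sB)|\le Cp\|B\|_2^2$ at $s=0$.*

*Proof.* Let $|x\rangle$ be a site vector. For $\eta\ge C\delta^2$, the resolvent identity and the bounded density of states of $h_0$ give
$$
\|(H-\mu-i\eta)^{-1}|x\rangle\|\le2\|(h_0-\mu-i\eta)^{-1}|x\rangle\|\le C\eta^{-1/2}.
$$
So the spectral measure of $|x\rangle$ has mass at most $C\eta$ within $\eta$ of $\mu$. Summing over dyadic $\eta$ gives $(Q^{-1})_{xx}\le C(\beta\delta^2+\ln\beta)\le Cp$. Each column of $B$ has at most six entries, so the bound on $Q^{-1/2}B$ follows.

The derivative of $\gamma$ in the direction $B$ is the Matsubara sum $T\sum_\omega R_\omega BR_\omega$, where $R_\omega=(H-\mu-i\omega)^{-1}$. Also $T\sum_\omega R_\omega^\dagger R_\omega\le CQ^{-1}$. By the Schwarz inequality, the derivative of $\gamma_{xy}$ is at most $Cp\|B\|$, and $T\sum_\omega|{\rm Tr}\,BR_\omega BR_\omega|\le Cp\|B\|_2^2$. The second bound is the last claim. Integrating the first from $h_0$ to $H$ proves the estimate on $\gamma_{xy}$. ∎

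Next we bound the cost of a texture. Let $u_x$ be arbitrary unit vectors with spinors $\zeta_x$, let $\Theta_{xy}=\langle\zeta_x,\zeta_y\rangle$, and let $\circ$ denote the entrywise product. The inequality ${\rm Tr}f(\Theta\circ H)\ge{\rm Tr}f(H)$ follows from the majorization theorem for Schur products [14]. We need a quantitative form, for which we use relative entropy in the manner of [15].

**Lemma 2.** *If $H$ is regular, $\gamma=\nu(H)$, and $B$ is any Hermitian bond matrix, then*
$$
{\rm Tr}f(\Theta\circ H+B)\ge{\rm Tr}f(H)+\frac cp\mathcal E(u)+{\rm Tr}\,B(\Theta\circ\gamma)-Cp\|B\|_2^2 .
$$

*Proof.* Let $V$ be the isometry $|x\rangle\mapsto|x\rangle\otimes\zeta_x$, and let $H,\gamma,Q$ act trivially on the spin factor. Then $V^\dagger HV=\Theta\circ H$. Put
$$
H'=\Theta\circ H+B,\qquad\gamma'=\nu(H'),\qquad X=\gamma V-V\gamma'.
$$
Let $|i\rangle$ and $|j\rangle$ be eigenbases of $H\otimes1$ and $H'$, with eigenvalues $E_i$ and $E'_j$. Since ${\rm Tr}\,V^\dagger f(H)V={\rm Tr}f(H)$,
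$$
{\rm Tr}f(H')-{\rm Tr}f(H)-{\rm Tr}B\gamma'=\sum_{ij}|\langle i|V|j\rangle|^2\big[f(E_j')+\nu(E_j')(E_i-E_j')-f(E_i)\big].
$$
The bracket is $T$ times the relative entropy of two Bernoulli laws with parameters $r=\nu(E'_j)$ and $s=\nu(E_i)$. That entropy is at least $(r-s)^2\ln[(1-s)/s]/(1-2s)$ [16]. The bracket is therefore at least $\frac12(|E_i-\mu|+T)(r-s)^2$, and the sum is at least $\frac12Y^2$, where $Y=\|Q^{1/2}X\|_2$.

Next, $\gamma'=\Theta\circ\gamma-V^\dagger X$. Lemma 1, applied to each spin component, gives
$$
|{\rm Tr}BV^\dagger X|\le\|Q^{-1/2}VB\|_2\,Y\le C\sqrt p\,\|B\|_2Y.
$$

Finally let $P=VV^\dagger$ and $J=[H,P]$, so that $\|J\|_2^2\le C\mathcal E(u)$. We have $[\gamma,P]=XV^\dagger-VX^\dagger$, whence
$$
|{\rm Tr}J^\dagger[\gamma,P]|\le2\|Q^{-1/2}J\|_2Y\le C\sqrt{p\,\mathcal E(u)}\,Y .
$$
The trace on the left equals $\frac12\sum_{x,y}\bar H_{xy}\gamma_{xy}|u_x-u_y|^2$. By Lemma 1 its modulus is at least $K\mathcal E(u)/2$. So $Y^2\ge c\,\mathcal E(u)/p$. The lemma follows from $\frac12Y^2-C\sqrt p\|B\|_2Y\ge\frac14Y^2-C^2p\|B\|_2^2$. ∎

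Fix a unit vector $e$, and let $\Omega$ be the set of configurations with $|n_x-e|\le\delta$ for all $x$. Write $\mathcal Z_\Omega$ and $\mathbb E_\Omega$ for the partition function and expectation restricted to $\Omega$. In a spin basis along $e$ we use the gauge
$$
z_x=(1,w_x)/\sqrt{1+|w_x|^2},
$$
where $w_x$ is the stereographic coordinate of $n_x$. In this gauge $h$ is regular on $\Omega$.

The term in Lemma 2 that is linear in $B$ will be a sum of spin currents. For an oriented bond $b=(x,y)$ define the vector
$$
j_b=-{\rm Im}\big[\langle z_x,(\sigma-e)z_y\rangle\,\nu(h)_{yx}\big],
$$
where $\sigma$ is the vector of Pauli matrices. Choose an orthonormal basis with $e=(e_1+e_2+e_3)/\sqrt3$. Let $\theta^i(n)$ be the azimuth of $n$ about $e_i$, measured from $e$, and put
$$
\Phi(n)=\tfrac23\sum_i\theta^i(n)e_i=e\times n+O(|n-e|^2),\qquad N_b=j_b-\tfrac K2\big(\Phi(n_y)-\Phi(n_x)\big).
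$$

**Lemma 3.** *For any fixed vectors $\mathcal A_b$,*
$$
\mathbb E_\Omega\exp\Big(\beta\sum_b\mathcal A_b\cdot N_b\Big)\le\exp\Big(C\beta\delta^2\sum_b|\mathcal A_b|^2\Big).
$$

*Proof.* By Hölder's inequality we may treat one component $i$ at a time. Condition on all the $n_x\cdot e_i$. The azimuths $\theta_x$ then range over a product of symmetric intervals of length $O(\delta)$.

Let $\Sigma=e_i\cdot(\sigma-e)$. Take $z_x=e^{-i\theta_x\Sigma/2}z^0_x$, where the spinors $z_x^0$ at zero azimuth are real in a basis diagonalizing $\Sigma$. Then $h_{xy}=-g_b(\theta_y-\theta_x)$, where
$$
g_b(\vartheta)=\langle z_x^0,e^{-i\vartheta\Sigma/2}z_y^0\rangle .
$$
In the spinor of $e$, $\Sigma$ has mean $0$ and mean square $2/3$. Thus for $\vartheta=O(\delta)$,
$$
g_b=1+O(\delta^2),\qquad g_b'=O(\delta),\qquad g_b''=-\tfrac16+O(\delta).
$$

Regard $F$ as a function of independent bond angles $\vartheta_b$. It is even, because $g_b(-\vartheta)=\overline{g_b(\vartheta)}$, and its derivatives are $\partial_bF=e_i\cdot j_b$. By Lemma 1 its Hessian is $K/3$ times the identity, up to an error $O(\delta+p\delta^2)=O(\delta)$ in operator norm. Hence
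$$
\sum_b\mathcal A^i_bN^i_b=\sum_b\mathcal A_b^i\big(\partial_bF-K\vartheta_b/3\big)
$$
is an odd function of $\vartheta$, with Lipschitz constant at most $C\delta(\sum_b|\mathcal A_b|^2)^{1/2}$.

By Prékopa's theorem, the law of $\vartheta=\nabla\theta$ on the space of gradients is $e^{-\beta F}$ times an even log-concave function. So it is even and uniformly log-concave with constant $\beta K/6$. Gaussian concentration for such measures [17] completes the proof. ∎

We now extract a texture from an arbitrary configuration, by a discrete version of $\ell^1$-penalized least squares [18]. For $\tau:\Lambda\to\mathbb Z^3$ let $|\tau|=\sum_{x,i}|\tau_x^i|$. Let $\Pi_x$ be the projection orthogonal to $u_x$.

**Lemma 4.** *To every $n$ one can assign a field $\tau$, and a field of unit vectors $u$ depending only on $\tau$, such that $|n_x-u_x|\le\delta$ for all $x$. Moreover, $I=-\sum_xn_x\cdot\Pi_x(\Delta u)_x$ satisfies, for any fixed $C_1$ and small $T$,*
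$$
I-C_1\delta^2\sum_x|\Pi_x(\Delta u)_x|\ge c\delta^2|\tau|-C\delta\,\mathcal E(u)-C\varepsilon|\Lambda|.\tag{4}
$$

*Proof.* Put $\delta_1=\delta/10$ and $\psi=\delta_1(-\Delta+\varepsilon)^{-1}\tau$. Choose $\tau$ to minimize
$$
\langle n-\psi,(-\Delta+\varepsilon)(n-\psi)\rangle+2\delta_1^2|\tau| ,
$$
with ties broken by a fixed enumeration. Changing $\tau^i_x$ by $\pm1$ changes the first term by $\mp2\delta_1(n-\psi)_x^i+\delta_1^2\mathcal G$. Here $\mathcal G$ is the diagonal entry of $(-\Delta+\varepsilon)^{-1}$, and $\mathcal G\le1$ in large volume because $W<1$. Minimality therefore gives
$$
|(n-\psi)^i_x|\le\tfrac32\delta_1,\qquad \tau_x^i\,(n-\psi)_x^i\ge\tfrac12\delta_1|\tau_x^i| .
$$
Write $\psi=\varrho u$ with $\varrho=|\psi|$. Then $|n_x-u_x|\le\delta$ and $|1-\varrho_x|\le\delta$. The field $s=-\Delta\psi=\delta_1\tau-\varepsilon\psi$ obeys
$$
\sum_xs_x\cdot(n_x-\psi_x)\ge\tfrac12\delta_1^2|\tau|-\varepsilon|\Lambda|,\qquad \sum_x|s_x|\le\delta_1|\tau|+2\varepsilon|\Lambda|.\tag{5}
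$$

Its radial and tangential parts are
$$
u_x\cdot s_x=-(\Delta\varrho)_x+\tfrac12\sum_{y\sim x}\varrho_y|u_x-u_y|^2,
$$
$$
\Pi_xs_x=-\varrho_x\Pi_x(\Delta u)_x-\sum_{y\sim x}(\varrho_y-\varrho_x)\Pi_xu_y .
$$
Since $|\Pi_xu_y|\le|u_x-u_y|$, the second identity gives
$$
\sum_x|\Pi_x(\Delta u)_x|\le2\sum_x|s_x|+C\mathcal E(\varrho)+C\mathcal E(u).\tag{6}
$$
Now use $n-\psi=\Pi n+(1-\varrho)u+O(\delta^2)$, with $|\Pi n|\le\delta$. The two identities and (6) give
$$
\sum_xs_x\cdot(n_x-\psi_x)\le I-\tfrac12\mathcal E(\varrho)+C\delta\,\mathcal E(u)+C\delta^2\sum_x|s_x| .
$$
Combining this with (5) and (6) yields (4), because $\delta^2\delta_1\ll\delta_1^2$. ∎

It remains to choose the rotations. Let $R_x\in SU(2)$ rotate $e$ into $u_x$, and write
$$
R_x^\dagger R_y=a_b^0-ia_b\cdot\sigma,\qquad \mathcal A_b=2a_b^0a_b,\qquad({\rm div}\mathcal A)_x=\sum_{y\sim x}\mathcal A_{(x,y)}.
$$
The part $a^\perp_b$ of $a_b$ orthogonal to $e$ has length $|u_x-u_y|/2$. Put $\mathcal E'=\mathcal E(u)+\varepsilon|\Lambda|$.

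**Lemma 5.** *The $R_x$ can be chosen, as functions of $u$, so that*
$$
\sum_b|a_b|^2\le Cp\,\mathcal E',\qquad({\rm div}\mathcal A)_x=e\times R_x^{-1}(\Delta u)_x+O\Big(\sum_{b\ni x}|a_b^\perp||a_b|\Big).
$$

*Proof.* Choose the $R_x$ to minimize $\sum_b|a_b|^2$. Stationarity under rotations about $e$ gives $e\cdot{\rm div}\mathcal A=0$. The second claim follows by summing the identity $R_x^{-1}u_y=e+\mathcal A_b\times e+2a_b\times(a_b\times e)$ over $y\sim x$.

For the first claim we average over a pole, as in [19]. Rotate $e$ to a fixed unit vector $o$, and then rotate $o$ to $u_x$ along a geodesic. For this choice $|a_b|\le C\min(1,l/|u_x+o|)$, where $l=|u_x-u_y|$. The average of $|a_b|^2$ over $o$ is at most $Cl^2\ln(4/l)\le C(pl^2+\varepsilon)$. The minimizer does at least as well. ∎

*Proof of Theorem 1.* Given $n$, take $\tau,u,R$ from Lemmas 4 and 5. Then $n'_x=R_x^{-1}n_x$ defines a configuration in $\Omega$. Let $\zeta$ be the spinor of $e$, and use the spinors $z_x=R_xz'_x$ and $\zeta_x=R_x\zeta$. With $H=h(n')$ we have $h(n)=\Theta\circ H+B$, where
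$$
\Theta_{xy}=a_b^0-ia_b\cdot e,\qquad B_{xy}=i\langle z_x',a_b\cdot(\sigma-e)z_y'\rangle=O(\delta|a_b^\perp|+\delta^2|a_b|).
$$
By Lemma 5, $\sum_b|a_b^\perp||a_b|\le C\sqrt p\,\mathcal E'$. It follows that $\|B\|_2^2\le C\delta^2\mathcal E'$ and
$$
{\rm Tr}B(\Theta\circ\gamma)=\sum_b\mathcal A_b\cdot j_b(n')+O(\delta\sqrt p\,\mathcal E').
$$
Insert $j=N+\frac K2\nabla\Phi$ and sum the second term by parts. Lemma 5 and $\Phi=e\times n'+O(\delta^2)$ give
$$
\sum_b\mathcal A_b\cdot\nabla_b\Phi=I+O\Big(\delta^2\sum_x|\Pi_x(\Delta u)_x|\Big)+O(\delta\sqrt p\,\mathcal E').
$$
Since $\delta\sqrt p\ll1/p$ and $p\delta^2\ll1/p$, Lemmas 2 and 4 now yield
$$
F(n)\ge F(n')+\frac cp\mathcal E(u)+c\delta^2|\tau|+\sum_b\mathcal A_b\cdot N_b(n')-C\varepsilon|\Lambda| .\tag{7}
$$

For fixed $\tau$, the rotations and $\mathcal A$ are fixed, and $n\mapsto n'$ preserves the product measure. Integrate (7) using Lemma 3. This costs a factor $\exp(C\beta\delta^2p\,\mathcal E')$, which the terms already present absorb. As $\beta\delta^2=p$, there is a constant $c_1\in(0,1]$ such that
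$$
\int_{\tau(n)=\tau}e^{-\beta F+c_1\beta\mathcal E(u)/p}\,dn\le\mathcal Z_\Omega\,e^{-c_1p|\tau|+C\beta\varepsilon|\Lambda|}.
$$
Sum over all integer fields $\tau$, and use $\beta\varepsilon\le e^{-p}$. The result is
$$
\mathcal Z\;\mathbb E\,e^{c_1\beta\mathcal E(u)/p}\le\mathcal Z_\Omega\exp\big(Ce^{-c_1p}|\Lambda|\big).\tag{8}
$$

Since $\mathcal Z_\Omega\le\mathcal Z$, Jensen's inequality gives $\mathbb E\,\mathcal E(u)\le C\delta^2e^{-c_1p}|\Lambda|$. If $|n_{y+x}-n_y|>3\delta$, then $|u_{y+x}-u_y|>\delta$. Also $\sum_y|u_{y+x}-u_y|^2\le C|x|^2\mathcal E(u)$. Translation invariance therefore gives
$$
\mathbb P(|n_x-n_0|>3\delta)\le C|x|^2e^{-c_1p},
$$
which is the first claim.

In a field, $\mathcal Z(b)\ge\mathcal Z_\Omega e^{\beta b(1-\delta^2/2)|\Lambda|}$, while (8) bounds $\mathcal Z(0)$ from above. Because $\ln\mathcal Z(b)$ is convex, the magnetization is at least $1-\delta^2/2-CTe^{-c_1p}/b$. This proves the second claim. ∎

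*Spectral Function:* From now on $p=\ln^2\beta$. We call a quantity *negligible* if it is smaller than every power of $T$. By Theorem 1, all spins in a box whose side is any fixed power of $\beta$ lie within $\tilde O(T^{1/2})$ of each other, except with negligible probability.

We first replace the spins by a Gaussian field. Let $\phi$ be the centered circular complex Gaussian field on $\mathbb Z^3$ with spectral density
$$
S_q=\frac{T}{KD_q}\big(1-e^{-Ks_*D_q}\big),\qquad s_*=T^{-10}.
$$
The cutoff changes $\int_qS_q$ by $O(T^6)$. The comparison uses Langevin dynamics, as in the theory of gradient interfaces [20], with the dynamics chosen so that its drift is an exact divergence.

**Lemma 6.** *The spins can be coupled to $\phi$ so that the following holds except with negligible probability. After a global rotation, $w=\phi+r$ for $|x|\le T^{-3}$, where*
$$
\phi_x,\,r_x=\tilde O(T^{1/2}),\qquad\nabla r=\tilde O(T^{3/2}),\qquad r_x=\tilde O\big(T^{3/2}(1+|x|)\big).
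$$

*Proof.* Take $e$ as the third coordinate axis, and condition on $n_{x_0}=e$ at a site at distance about $T^{-30}$. This does not change the law of rotation-invariant quantities.

Let $L^a$ generate rotations of one spin about axis $a$. On the upper hemisphere use the coordinates $\xi=e\times n$, for which $L^a\xi^{a'}=n^3\delta_{aa'}$ when $a,a'\in\{1,2\}$. Let $\chi(n)\in[0,1]$ be a smooth cutoff, supported in the open upper hemisphere and equal to $1$ near $e$. Put
$$
Y^a=\chi\,\partial/\partial\xi^a+(1-\chi)L^a\quad(a=1,2),\qquad Y^3=(1-\chi)L^3 .
$$
The operator
$$
\mathcal L=\sum_{x\ne x_0}\sum_a\big(TL_x^a-(L_x^aF)\big)Y_x^a
$$
is smooth and elliptic. The $L^a$ preserve area, so integration by parts shows that $\mathcal L$ leaves the conditioned Gibbs measure invariant. Run the stationary diffusion up to time $s_*$.

Except with negligible probability, all spins in the box $\mathcal B=\{|x|\le T^{-20}\}$ stay within $4\delta$ of $e$ throughout. At times spaced by $T$, this follows from Theorem 1 and a union bound. Between those times it follows from the exponential martingale inequality, since the drift of each spin is bounded and its diffusion coefficient is $O(T)$.

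For $a=1,2$ we have $L_x^aF=-({\rm div}\,j^a)_x$. So until some spin in $\mathcal B$ leaves this cap,
$$
d\xi_x=({\rm div}\,j)_x\,ds+\sqrt{2Tn_x^3}\,d\mathcal W_x\qquad(x\in\mathcal B),\tag{9}
$$
with independent planar Brownian motions $\mathcal W_x$. Extend them independently to all sites of $\mathbb Z^3$ and all times.

On $[-6,6]$, the Fermi function is approximated with negligible error by a polynomial of degree $T^{-2}$. For a bond in the inner half of $\mathcal B$, we may therefore replace the spins outside $\mathcal B$ by $e$ and apply Lemma 1. This gives $j^a=\frac K2\nabla\xi^a+\tilde O(T^{3/2})$ for $a=1,2$.

Let $P_s=e^{sK\Delta/2}$ and $\xi^G=\sqrt{2T}\int_0^{s_*}P_{s_*-s}\,d\mathcal W(s)$. Apply Duhamel's formula to (9) in the inner half of $\mathcal B$. For $|x|\le T^{-4}$ the boundary terms are negligible. There are three other contributions to $\nabla(\xi-\xi^G)$ at time $s_*$:

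1. The initial data contribute $O(\delta s_*^{-1/2})$, since $\|\nabla P_s\|_{\ell^1}\le Cs^{-1/2}$.
2. The error in $j$ contributes $\tilde O(T^{3/2})$, since $\|\nabla\nabla P_s\|_{\ell^1}\le C/(1+s)$.
3. The error in the noise is a martingale with quadratic variation at most $CT\delta^4\int\|\nabla P_s\|_{\ell^2}^2ds\le CT\delta^4$. It is $\tilde O(T^{3/2})$ except with negligible probability.

Now $w=(\xi^2-i\xi^1)/2+O(\delta^3)$, and $\phi=(\xi^{G,2}-i\xi^{G,1})/2$ has the stated law. This proves the first two bounds, the one on $\phi$ being a Gaussian tail estimate. Finally apply the global rotation $w\mapsto(w-r_0)/(1+\bar r_0w)=w-r_0+\tilde O(T^{3/2})$. It makes the new $r_0$ of size $\tilde O(T^{3/2})$, and the last bound follows by summing gradients. ∎

Expanding the spinors gives
$$
h_{xy}=-1+v(w_x,w_y)+\tilde O(T^2),\qquad v(w,w')=\tfrac12|w'-w|^2-i\,{\rm Im}[\bar w(w'-w)].
$$
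Let $\lambda_x={\rm Im}(\bar r_x\phi_x)$. By Lemma 6,
$$
{\rm Im}(\bar w_xw_y)={\rm Im}(\bar\phi_x\phi_y)+\lambda_y-\lambda_x+\tilde O(T^2).
$$
Also $\mathbb E\,v(\phi_x,\phi_y)=T/6K+O(T^6)$. Therefore, for $|x|,|y|\le T^{-3}$,
$$
h_{xy}=e^{-i\lambda_x}(\bar h+\mathcal V)_{xy}\,e^{i\lambda_y}+\tilde O(T^2).\tag{10}
$$
Here $\bar h=(1-T/6K)h_0$, and $\mathcal V_{xy}=v(\phi_x,\phi_y)-\mathbb Ev$ on the bonds of this box, with $\mathcal V=0$ elsewhere. We place the box in a torus of side about $T^{-4}$.

The next lemma adapts to this correlated, quadratic perturbation a method that Black, Drogin and Hernández used for the Anderson model [21].

**Lemma 7.** *For $0\le t\le T^{-2}$ write*
$$
e^{-it(\bar h+\mathcal V)}=e^{-it\bar h}(1+X+Y),\qquad X=-i\int_0^te^{is\bar h}\mathcal Ve^{-is\bar h}ds .
$$
*Except with negligible probability, $\|X\|=\tilde O(T\sqrt t)$ and $\|Y\|=\tilde O(T^2t)$.*

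*Proof.* Define $X(J)$ and $Y(J)$ in the same way for each subinterval $J$, from the propagator $U(J)=1+X(J)+Y(J)$ in the interaction picture. Write $X(J)=\mathsf q(\phi,\phi)-\mathbb E\mathsf q(\phi,\phi)$, with $\mathsf q$ symmetric and real-bilinear.

Let $\phi'$ be an independent copy of $\phi$. By Jensen's inequality, the moments of $\|X(J)\|$ are bounded by those of $\|\mathsf q(\phi,\phi)-\mathsf q(\phi',\phi')\|$. Passing to $(\phi\pm\phi')/\sqrt2$ shows that this has the law of $2\|\mathsf q(\phi,\phi')\|$.

Every term in $v$ contains a gradient. So, up to exchanging $\phi$ and $\phi'$ and taking adjoints, $\mathsf q(\phi,\phi')$ is a sum of a bounded number of series
$$
\sum_b g_b\,\mathsf M_b,\qquad \mathsf M_b=\kappa_b\int_Je^{is\bar h}|x\rangle\langle y|e^{-is\bar h}ds .
$$
Here $g_b$ is the real or imaginary part of $\nabla_b\phi$, and $\kappa_b$ depends only on $\phi'$, with $|\kappa_b|\le C\max|\phi'|$. Since $D_qS_q\le T/K$, the covariance of $(g_b)$ is at most $T/K$ times the identity. By Jensen's inequality again, we may replace the $g_b$ by independent Gaussians of variance $T/K$.

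Multiplying out the integrals gives
$$
\Big\|\sum_b\mathsf M_b\mathsf M_b^\dagger\Big\|+\Big\|\sum_b\mathsf M_b^\dagger\mathsf M_b\Big\|\le C\max_b|\kappa_b|^2\,|J|\int_0^t|(e^{-is\bar h})_{00}|\,ds .
$$
The last integral is bounded. Indeed, up to a negligible error, the return amplitude is the cube of a Bessel function and decays as $s^{-3/2}$.

For independent standard Gaussians $g_b$ and $d\times d$ matrices,
$$
\mathbb P\Big(\Big\|\sum g_b\mathsf M_b\Big\|>l\Big)\le2d\,e^{-l^2/2\mathsf v},
$$
where $\mathsf v$ is the larger of the two norms just bounded [22]. Hence the $p$-th moment norm of $\|X(J)\|$ is $\tilde O(T|J|^{1/2})$.

Bisect $[0,t]$ repeatedly until the intervals have length $t_0\le1$. By Markov's inequality and a union bound, there is a $\Xi=\tilde O(T)$ with the following property. Except with negligible probability, $\|\mathcal V\|\le\Xi$ and $\|X(J)\|\le\Xi|J|^{1/2}$ for all intervals produced.

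If $J$ has halves $J_1,J_2$, then
$$
Y(J)=Y(J_1)+Y(J_2)+(U(J_2)-1)(U(J_1)-1).
$$
Let $y_m$ be the largest $\|Y(J)\|$ among intervals of length $t_m=2^mt_0$. Then
$$
y_0\le\Xi^2t_0,\qquad y_{m+1}\le2y_m+(\Xi\sqrt{t_m}+y_m)^2 .
$$
By induction, $y_m\le2(m+1)\Xi^2t_m$ as long as $2(m+1)\Xi\sqrt{t_m}\le1$. If that condition fails at some level, then $1=\tilde O(T^2t)$, and the claim follows from $\|Y\|\le2+\|X\|$. ∎

*Proof of Theorem 2.* Equations (1) and (2) are trivial when $|t|$ or $|x|$ exceeds $T^{-2}$, and we may take $t\ge0$. Equation (2) follows from Lemma 6 and
$$
n_0\cdot n_x=1-2|w_x-w_0|^2+\tilde O(T^2).
$$

For (1), let $\rho=30t+p$. Let $\Psi$ and $\Psi'$ be the plane wave $e^{ik\cdot x}$ restricted to the cubes of radius $\rho$ and $2\rho$. The power series of $e^{-ith}$ shows that propagation over a distance $\rho$ is negligible. By translation invariance, up to a negligible error,
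$$
G(k,t)=\|\Psi\|^{-2}\,\mathbb E\sum_\sigma\langle\Psi',z_\sigma e^{-ith}\bar z_\sigma\Psi\rangle .
$$
The entries of $h$ outside the cube of radius $3\rho$ may be changed at negligible cost. Inside that cube,
$$
\lambda=\tilde O(T^2\rho),\qquad z_\uparrow=1-\tfrac12|\phi|^2+\tilde O(T^2\rho),\qquad z_\downarrow=\phi+\tilde O(T^{3/2}\rho)=\tilde O(T^{1/2}).
$$
Use (10), Duhamel's formula and Lemma 7. Since $\|\Psi'\|\le C\|\Psi\|$, the operator $\sum_\sigma z_\sigma e^{-ith}\bar z_\sigma$ may be replaced by
$$
e^{-it\bar h}(1+X)-\tfrac12\{|\phi|^2,e^{-it\bar h}\}+\phi\,e^{-it\bar h}\bar\phi ,
$$
with an error $\tilde O(T^2(1+t))$. The exceptional events contribute negligibly, by the Schwarz inequality and Gaussian moment bounds. Now $\mathbb EX=0$ and $\mathbb E|\phi_x|^2=WT/K+O(T^6)$, while the last term averages to $\int_qS_qe^{-i\bar\epsilon_{k+q}t}$. This proves (1).

For (3), unitarity and translation invariance give, at every site $x$,
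$$
2-2{\rm Re}\big[e^{i\bar\epsilon_kt}G(k,t)\big]=\mathbb E\sum_\sigma\Big|\big[(e^{-it(h-\bar\epsilon_k)}-1)\bar z_\sigma e^{ik\cdot}\big](x)\Big|^2 .
$$
Average over the cube of radius $\rho$ and make the same replacements. In root mean square, the $\downarrow$ component is $\tilde O(T^{1/2})$. The $\uparrow$ component differs by $\tilde O(T^2t)$ from the stationary field
$$
-i\int_0^te^{-i(t-s)(\bar h-\bar\epsilon_k)}\mathcal Ve^{ik\cdot}\,ds,
$$
where $\mathcal V$ is now extended to all bonds. Both errors are $o(T\sqrt t)$ when $1<\alpha<2$.

As an operator, $\mathcal V$ is the centered part of $\bar\phi h_0\phi-\frac12\{|\phi|^2,h_0\}$. By Wick's theorem the stationary field has mean square
$$
\int_{k'}\mathcal S(k')\Big|\int_0^te^{is(\bar\epsilon_{k'}-\bar\epsilon_k)}ds\Big|^2,\qquad
\mathcal S(k')=\int_qS_{q-k}S_{q-k'}\Big(\epsilon_q-\frac{\epsilon_k+\epsilon_{k'}}2\Big)^2 .
$$
The integrand of $\mathcal S$ is at most $CT^2(D_{q-k}^{-1}+D_{q-k'}^{-1})$, which is uniformly integrable. So $\mathcal S/T^2$ converges uniformly to a continuous positive function of $k'$.

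Since $\epsilon_k$ is not a critical value of the band, the integral of that function over the surface $\epsilon_{k'}=E$ is continuous at $E=\epsilon_k$. The time integral gives the Fejér kernel. The mean square is therefore $(2+o(1))\Gamma_kT^2t$, which proves (3). ∎

The results can now be compared with the two-fluid picture of [4]. The second term of (1) is the transform of
$$
A_{\rm inc}(k,\omega)=\frac TK\int_q\frac{\delta(\omega-\bar\epsilon_{k+q})}{D_q}.
$$
When $\nabla\epsilon_k\ne0$, this grows as $T\ln(1/|\omega-\bar\epsilon_k|)$ near the line, which is the logarithm found in mean-field theory. Equation (1) resolves it down to energy differences just above $T^{1/2}$. The weight transferred to this background is $(1-M)/2$, half the mean-field value at the same magnetization.

The coherent part is not a sharp pole. A delta function carrying all but $O(T)$ of the weight would, by (1), lie within $\tilde O(T^2)$ of $\bar\epsilon_k$, and it would then contradict (3). It is nevertheless very narrow. Averaging (1) over $|t|\le2/\eta$ shows that the weight farther than $\eta$ from $\bar\epsilon_k$ is at most $CT+\tilde O(T^2/\eta)$. The line width is thus of order $T^2$ up to logarithms, far below $T$, as Landau's criterion for a quasiparticle requires.

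Three questions remain open here. Theorem 1 gives order over stretched-exponentially large distances, but not over infinite ones, so it does not prove $T_c>0$. The core spins are classical, so the particle-hole asymmetry predicted in [4] for finite spin is not addressed. Finally, the estimates apply at low temperature and do not describe the disappearance of the coherent component near the transition.
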